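\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Moduli spaces of projective unitary representations]{On the moduli spaces of projective unitary representations of crystallographic and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
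\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For a finitely generated abelian group $\Gamma$, Adem and Cheng expressed $\Rep(\Gamma,PU(m))$ in terms of reduced symmetric products of tori. We extend their formula to all finitely generated groups with no non-abelian free subgroup, using symmetric products of flat orbifolds labelled by representations of the isotropy groups, and we characterize the groups for which this description is available. We then determine which spaces occur. Every compact connected polyhedron is homeomorphic to a component of the moduli space of flat $PU(m)$--connections on a closed flat manifold, and there is a single solvable group for which all such polyhedra appear as components.
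\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a finitely generated group $\Gamma$ to a compact Lie group $G$ form a compact real algebraic set $\Hom(\Gamma,G)$. We write $\Rep(\Gamma,G)$ for its quotient by conjugation; when $\Gamma=\pi_1(M)$ it parametrizes the flat $G$--connections over the manifold $M$. For $\Gamma=\bZ^n$ each component is the quotient of a torus by a finite group (see \cite{BFM}, Section 2), and for $G=PU(m)$ Adem and Cheng found the complete answer (\cite{ACh2}, Theorem A):
\begin{equation}\label{eq:AC}
\Rep(\bZ^n,PU(m))\cong\coprod_{\sigma(D)\mid m}\widehat{SP^{m/\sigma(D)}}(\bT^n/R(D)).
\end{equation}
Here $D$ runs over the alternating $n\times n$ matrices over $\bZ/m\bZ$, $R(D)$ is the row space, $\sigma(D)=\sqrt{|R(D)|}$, and the hat denotes the quotient of a symmetric product by translations. Their method covers all finitely generated abelian groups, and related results for nilpotent groups appear in \cite{ACh1} and \cite{BS}.

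For all of these groups the irreducible representations of a given degree form finitely many orbits under twisting by characters (see \cite{LM}). They therefore cannot degenerate, and the moduli space breaks up according to decomposition type. This fails for every non-abelian crystallographic group: the representations induced from generic characters of the lattice are irreducible, yet they converge to the regular representation of the point group. For such groups Ramras \cite{Ra} bounded the dimension of the spaces of irreducible representations and drew consequences for the stable theory.

\medskip

In this note we determine how the decomposition types fit together in each degree. A class $\alpha\in H^2(\Gamma,\bS^1)$ defines a central extension of $\Gamma$ by $\bS^1$. An \textbf{$\alpha$--representation} of a subgroup $H\subset\Gamma$ is a finite dimensional unitary representation of the preimage of $H$ in which $\bS^1$ acts by scalar multiplication. The group $\widehat H=\Hom(H,\bS^1)$ acts on these by twisting. A \textbf{toral support} for $(\alpha,m)$ is a pair $(A,X)$ such that
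\begin{itemize}
\item $A$ is a normal subgroup of finite index in $\Gamma$;
\item $X$ is a $\Gamma$--invariant finite union of $\widehat A$--orbits of classes of irreducible $\alpha$--representations of $A$;
\item every $\alpha$--representation of $\Gamma$ of degree $m$ restricts on $A$ to a sum of members of $X$.
\end{itemize}
Then $X$ is a finite disjoint union of tori, on which $Q=\Gamma/A$ acts affinely. We label points of the flat orbifold $X/Q$ by projective representations of their isotropy groups. Labels are added when points collide, and induced when the isotropy grows. The labelled configurations of total degree $m$ form a space $SP^m(X/Q;\cR)$, defined precisely in Section 2, and we write $\widehat{SP^m}(X/Q;\cR)$ for its quotient by $\widehat\Gamma$.

Call $\Gamma$ \textbf{semisimply rigid} if, for every compact Lie group $G$ with semisimple identity component, the homomorphisms $\Gamma\to G$ with dense image fall into countably many conjugacy classes. Our first result is the following.

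\begin{thmA}
A finitely generated group $\Gamma$ has toral supports for all $(\alpha,m)$ if and only if it is semisimply rigid. This holds whenever $\Gamma$ has no non-abelian free subgroup. For such a group, any $m\ge1$ and any toral supports $(A_\alpha,X_\alpha)$, there is a homeomorphism
$$\Rep(\Gamma,PU(m))\cong\coprod_{\alpha\in H^2(\Gamma,\bS^1)}\widehat{SP^m}(X_\alpha/Q_\alpha;\cR_\alpha),$$
in which only finitely many terms are non-empty.
\end{thmA}

Thus the theorem applies to all crystallographic groups and to all finitely generated solvable or amenable groups. For $\Gamma=\bZ^n$ it reduces to \eqref{eq:AC} (Example \ref{ex:abelian}). Each $SP^m(X/Q;\cR)$ is the realization of an explicit finite simplicial set, built from induction multiplicities for finite groups. The components are labelled by means of a finitely presented commutative monoid. If $\Gamma$ is virtually abelian, their number for each $\alpha$ is eventually a quasi-polynomial in $m$ (Corollary \ref{cor:components}).

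\medskip

It is natural to ask for a simpler answer, in which the components are again finite quotients of tori. Over $\bT^n$ the components are also distinguished by their underlying bundles (\cite{ACh2}, Theorem B). Both properties fail completely over other flat manifolds.

\begin{thmB}
For every compact polyhedron $P$ there is a closed flat Riemannian manifold $M$ such that, for all sufficiently large $m$, some union of components of $\Rep(\pi_1(M),PU(m))$ is homeomorphic to $P$. These components all consist of flat structures on the same principal $PU(m)$--bundle.
\end{thmB}

\noindent Among solvable groups, one group suffices for all polyhedra.

\begin{thmC}
There is a solvable group $\Gamma$, generated by four involutions, such that every compact polyhedron is homeomorphic to a union of components of $\Rep(\Gamma,PU(m))$ for all sufficiently large $m$.
\end{thmC}

\noindent Hence the components in Theorem A are, up to homeomorphism, exactly the compact connected polyhedra (Corollary \ref{cor:all}).

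\medskip

The proof of Theorem A rests on Clifford theory \cite{Cl} and on a version of McCord's labelled symmetric products \cite{Mc} with varying coefficients. The passage from $U(m)$ to $PU(m)$ follows \cite{ACh2}. Theorems B and C are in the spirit of the universality theorems of Kapovich and Millson \cite{KM}, where the target group is fixed and the source groups are far from solvable. Our encoding of $P$ by competition for shared summands resembles the use of semaphores in models of concurrent programs (see \cite{Zi}).

\section{Projective Representations and Labelled Symmetric Products}

Throughout, $\Gamma$ is finitely generated and representations are finite dimensional and unitary. The $\alpha$--representations of $\Gamma$ on $\bC^m$ are determined by their values on lifts of the generators, and they form a compact real algebraic set $\Hom_\alpha(\Gamma,m)$. Its quotient by conjugation is a compact Hausdorff space $\Rep_\alpha(\Gamma,m)$. Traces separate its points, so its topology is that of pointwise convergence of traces.

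\begin{definition}\label{def:SP}
Let $B$ be a finite simplicial complex. A \emph{coefficient system} $\cR$ assigns to each closed simplex $s$ a finitely generated free commutative monoid $\cR(s)$, with an additive degree that is a positive integer on non-zero elements. To each face $t\subset s$ it assigns, functorially, a degree preserving homomorphism $\cR(s)\to\cR(t)$.

For $b\in B$ put $\cR(b)=\cR(t)$, where $t$ is the simplex containing $b$ in its interior. For $\tau\in\cR(s)$ and $b\in s$, let $\tau\cdot b$ be the image of $\tau$ in $\cR(b)$. We define $SP^m(B;\cR)$ as the degree $m$ part of $\bigoplus_{b\in B}\cR(b)$, with the finest topology for which all the maps
\begin{equation}\label{eq:charts}
s_1\times\dots\times s_r\to SP^m(B;\cR),\qquad (b_1,\dots,b_r)\mapsto\sum_j\tau_j\cdot b_j
\end{equation}
are continuous. Here $0\ne\tau_j\in\cR(s_j)$ and $\sum\deg\tau_j=m$.
\end{definition}

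There are finitely many maps \eqref{eq:charts}, so this space is compact. If $\cR$ is constant with a single generator of degree $e$, it is the usual symmetric product $SP^{m/e}(B)$ when $e\mid m$, and is empty otherwise.

Order the vertices of $B$. Let $B_k$ be the set of sequences of vertices $\beta=(b_0\le\dots\le b_k)$ that span a simplex $\langle\beta\rangle$, and put
$$\cM_k=\bigoplus_{\beta\in B_k}\cR(\langle\beta\rangle).$$
A simplicial operator replaces $\langle\beta\rangle$ by one of its faces, so $\cM_\bullet$ is a graded simplicial commutative monoid. Let $\cM^m_\bullet$ be its part of degree $m$.

\begin{lemma}\label{lem:simplicial}
The simplicial set $\cM^m_\bullet$ is finite, and $|\cM^m_\bullet|\cong SP^m(B;\cR)$.
\end{lemma}

\begin{proof}
Regard $\beta\in B_k$ as an affine map $\Delta^k\to B$. Sending $(\sum\tau_j\beta_j,u)$ to $\sum\tau_j\cdot\beta_j(u)$ defines a continuous map $|\cM^m_\bullet|\to SP^m(B;\cR)$.

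Write a simplex as $\sum_{j=1}^r\tau_j\beta_j$ with the $\beta_j$ distinct and the $\tau_j$ non-zero, so that $r\le m$. It is non-degenerate exactly when $(\beta_1,\dots,\beta_r)$ is non-degenerate in $(B_\bullet)^r$, which proves finiteness. If $u$ is interior to $\Delta^k$, then the points $\beta_j(u)$ are distinct and $\beta_j(u)$ is interior to $\langle\beta_j\rangle$. Every point of a realization is uniquely represented by a non-degenerate simplex and an interior point. Applying this to $|\cM^m_\bullet|$ and to $|(B_\bullet)^r|=B^r$ shows that our map is bijective. The composites of its inverse with the maps \eqref{eq:charts} are realizations of simplicial maps, so the inverse is continuous.
\end{proof}

Next we decide when toral supports exist. We use two standard facts. There are countably many compact Lie groups up to isomorphism (see \cite{Pa}, Section 1.7). The continuous homomorphisms between two of them fall into countably many conjugacy classes, since nearby homomorphisms are conjugate (see \cite{CF}, Section 38).

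\begin{proposition}\label{prop:support}
Toral supports exist for all $(\alpha,m)$ if and only if $\Gamma$ is semisimply rigid. This holds if $\Gamma$ has no non-abelian free subgroup.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is semisimply rigid, and fix $\alpha$ and $m$. For $\rho\in\Hom_\alpha(\Gamma,m)$ let $H$ be the closure of the image of $\Gamma$ in $PU(m)$. Let $A_\rho\subset\Gamma$ be the preimage of the identity component $H^0$, and let $Z$ be the connected centre of $H^0$. Let $X_\rho$ be the union of the $\widehat{A_\rho}$--orbits of the irreducible summands $V$ of $\rho|_{A_\rho}$; it is $\Gamma$--invariant.

Every finite index subgroup of $A_\rho$ has dense image in $H^0$. So $V$ is preserved by $H^0$ and remains irreducible on every such subgroup. By Schur's lemma the Lie algebra of $PU(V)$ has no non-zero $H^0$--invariant vector, so $H^0\to PU(V)$ kills $Z$. The projectivization of $V$ is therefore a composite
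$$A_\rho\to H^0/Z\to PU(V).$$
The first map is the restriction of $\Gamma\to H/Z$, which has dense image in a group with semisimple identity component. Two $\alpha$--representations with conjugate projectivizations differ by a twist. By the hypothesis and the two facts above, only countably many pairs $(A_\rho,X_\rho)$ occur.

Let $(A,X)$ be one of these pairs and put $C=[A,A]$. If $x,y$ are irreducible $\alpha$--representations of $A$ and $\Hom_C(x,y)\ne0$, then the abelian group $A/C$ has an eigenvector in this space, so $y$ is a twist of $x$. It follows that $\rho'\in\Hom_\alpha(\Gamma,m)$ restricts on $A$ to a sum of members of $X$ if and only if $\rho'|_C$ is a sum of restrictions of members of $X$. There are finitely many such sums of degree $m$, and each is recognized by its traces. So these $\rho'$ form an algebraic subset of $\Hom_\alpha(\Gamma,m)$.

We have covered $\Hom_\alpha(\Gamma,m)$ by countably many algebraic subsets. An irreducible real algebraic set contains a manifold of its own dimension, while its proper algebraic subsets have smaller dimension (see \cite{BCR}, Section 2.8). Hence each irreducible component lies in one member of the cover, and finitely many pairs $(A_j,X_j)$ suffice. Let $A=\bigcap A_j$, and let $X$ be the union of the $\widehat A$--orbits of the restrictions of members of the $X_j$. These restrictions are irreducible, so $(A,X)$ is a toral support.

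Conversely, let $G\subset U(m)$ have semisimple identity component, let $(A,X)$ be a toral support for $(0,m)$, and put $C=[A,A]$. For any $\rho:\Gamma\to G$, the restriction $\rho|_C$ is equivalent to one of finitely many representations $\tau$. Thus it is the composite of $\tau$ with a continuous homomorphism $\overline{\tau(C)}\to G$, and it lies in one of countably many $G$--conjugacy classes. If $\rho$ has dense image, then $\overline{\rho(C)}$ contains $[G^0,G^0]=G^0$ and so has finite centralizer in $G$. If $\rho'$ agrees with $\rho$ on $C$, each $\rho(\gamma)^{-1}\rho'(\gamma)$ lies in this centralizer, so there are finitely many such $\rho'$. Hence $\Gamma$ is semisimply rigid.

Finally, if $\Gamma$ has no non-abelian free subgroup, its linear images are virtually solvable by the Tits alternative \cite{Ti}. A dense image in $G$ then forces the semisimple group $G^0$ to be trivial, and $\Hom(\Gamma,G)$ is finite.
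\end{proof}

Fix a toral support $(A,X)$ and let $Q=\Gamma/A$. If $\chi x\cong x$ then $\chi^{\deg x}=1$, by taking determinants. So each orbit in $X$ is the quotient of $\widehat A$ by a finite subgroup, and we give $X$ the topology of their disjoint union. Conjugation makes $Q$ act by affine maps.

Choose an invariant triangulation of $X$ (see \cite{Il}). After two barycentric subdivisions, $B=X/Q$ is a simplicial complex, each simplex of $X$ maps isomorphically onto a simplex of $B$, and the simplices over a given one form a single orbit (see \cite{Br}, Section III.1). In particular the stabilizer $\Gamma_{\tilde s}$ of a simplex $\tilde s\subset X$ fixes it pointwise, and equals the stabilizer $\Gamma_x$ of each interior point $x$.

For $b\in B$, let $\cE(b)$ be the monoid of classes of $\alpha$--representations of $\Gamma$ whose constituents over $A$ lie in the orbit $b$. We use Clifford's theorems \cite{Cl} in the following form.
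\begin{enumerate}
\item[(i)] Every irreducible $\alpha$--representation of $\Gamma$ with a constituent in $X$ lies in exactly one $\cE(b)$.
\item[(ii)] For $x\in b$, induction identifies $\cE(b)$ with the monoid of $\alpha$--representations of $\Gamma_x$ that restrict on $A$ to a multiple of $x$.
\item[(iii)] Tensoring with a projective extension of $x$ to $\Gamma_x$ identifies the latter with the monoid of projective representations of the finite group $Q_x=\Gamma_x/A$ having a certain fixed multiplier.
\end{enumerate}
So $\cE(b)$ is free of finite rank, and a projective representation $U$ of $Q_x$ corresponds to an element of degree $[Q:Q_x]\deg x\dim U$.

We now connect these monoids along simplices. Let $\tilde s$ lie over $s$ and let $x,y\in\tilde s$. The map $\xi\mapsto e^{\sqrt{-1}\xi}x$ is a covering from $\Hom(A,\bR)$ onto the component of $x$. Lift a path in $\tilde s$ from $x$ to $y$, starting at $0$. The endpoint $\xi_{y,x}$ does not depend on the path, it is continuous in $y$, and $\xi_{z,x}=\xi_{z,y}+\xi_{y,x}$. By uniqueness of lifts it is fixed by $\Gamma_{\tilde s}$. Since $A$ has finite index, it extends uniquely to a homomorphism $\Gamma_{\tilde s}\to\bR$.

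For $x$ interior to $\tilde s$ and $\tau$ a representation of $\Gamma_x$ as in (ii), we obtain a continuous family over the closed simplex $s\cong\tilde s$:
\begin{equation}\label{eq:family}
y\mapsto\Ind_{\Gamma_{\tilde s}}^\Gamma\bigl(e^{\sqrt{-1}\xi_{y,x}}\tau\bigr).
\end{equation}
Let $\cR(s)$ be the monoid of these families of classes. It is independent of $x$ by the additivity of $\xi$, and independent of $\tilde s$ by conjugation.

\begin{lemma}\label{lem:system}
Evaluation at an interior point $b$ of $s$ is an isomorphism $\cR(s)\cong\cE(b)$. Restriction of families to faces makes $\cR$ a coefficient system. In terms of {\rm(iii)}, its structure maps are given by induction of projective representations between isotropy groups.
\end{lemma}

\begin{proof}
The first assertion is (ii), with $x$ chosen over $b$. Let $y_0$ be interior to a face $\tilde t$ of $\tilde s$ and put
$$\tau'=\Ind_{\Gamma_{\tilde s}}^{\Gamma_{\tilde t}}\bigl(e^{\sqrt{-1}\xi_{y_0,x}}\tau\bigr).$$
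Its restriction to $A$ is a multiple of $y_0$. For $y\in\tilde t$ we have $\xi_{y,x}=\xi_{y,y_0}+\xi_{y_0,x}$, and $\xi_{y,y_0}$ extends to $\Gamma_{\tilde t}$. By induction in stages, the restriction of \eqref{eq:family} to $\tilde t$ is the family defined by $\tau'$. Restriction is clearly functorial and preserves degrees. Finally, if $\tilde y_0$ is a projective extension of $y_0$ to $\Gamma_{\tilde t}$, then $\Ind(\tilde y_0|_{\Gamma_{\tilde s}}\otimes U)\cong\tilde y_0\otimes\Ind U$.
\end{proof}

\begin{theorem}\label{thm:unitary}
For any toral support $(A,X)$ of $(\alpha,m)$, direct sum defines a homeomorphism
$$SP^m(X/Q;\cR)\cong\Rep_\alpha(\Gamma,m).$$
\end{theorem}

\begin{proof}
By (i) and the definition of a toral support, $\Rep_\alpha(\Gamma,m)$ is as a set the degree $m$ part of $\bigoplus_b\cE(b)$. So the map is bijective by Lemma \ref{lem:system}. Its composite with a map \eqref{eq:charts} is a direct sum of families \eqref{eq:family}, so it is continuous. The source is compact and the target is Hausdorff.
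\end{proof}

Under this homeomorphism, twisting by $\chi\in\widehat\Gamma$ carries a point $x$ labelled by a representation $\tau$ of $\Gamma_x$ to the point $\chi x$ labelled by $\chi\tau$. The quotient by this action is $\widehat{SP^m}(X/Q;\cR)$.

\begin{lemma}\label{lem:PU}
Only finitely many $\Rep_\alpha(\Gamma,m)$ are non-empty, and projectivization induces a homeomorphism
$$\coprod_\alpha\Rep_\alpha(\Gamma,m)/\widehat\Gamma\cong\Rep(\Gamma,PU(m)).$$
\end{lemma}

\begin{proof}
A homomorphism $\Gamma\to PU(m)$ lifts to an $\alpha$--representation for exactly one $\alpha$, the class of the pullback of $U(m)$. Any two such lifts differ by a character. So the map is a continuous bijection.

Write $\Gamma=F/R$ with $F$ free of finite rank. A path in $\Hom(\Gamma,PU(m))$ lifts to a path in $\Hom(F,SU(m))$. Its restriction to $R$ takes values in the finite centre, so it is constant, and it determines $\alpha$. A real algebraic set has finitely many path components, so finitely many $\alpha$ occur. The source is therefore compact, and the map is a homeomorphism.
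\end{proof}

Proposition \ref{prop:support}, Theorem \ref{thm:unitary} and Lemma \ref{lem:PU} together give our first result.

\begin{thmA}
A finitely generated group $\Gamma$ has toral supports for all $(\alpha,m)$ if and only if it is semisimply rigid, which holds if it has no non-abelian free subgroup. In that case
$$\Rep(\Gamma,PU(m))\cong\coprod_{\alpha\in H^2(\Gamma,\bS^1)}\widehat{SP^m}(X_\alpha/Q_\alpha;\cR_\alpha),$$
with finitely many non-empty terms.
\end{thmA}

\begin{example}\label{ex:abelian}
For $\Gamma=\bZ^n$, commutators identify $\alpha$ with an alternating matrix $D$ over $\bR/\bZ$. If there is an $\alpha$--representation of degree $m$, taking determinants gives $mD=0$. Let $A=\ker D$. Its preimage in the extension is central, so its one dimensional $\alpha$--representations form a toral support $X\cong\widehat A=\bT^n/R(D)$. The group $Q\cong R(D)$ acts trivially on $X$. Its multiplier is non-degenerate, so it has a single irreducible projective representation, of degree $\sqrt{|Q|}=\sigma(D)$. Thus $\cR$ is constant with one generator of degree $\sigma(D)$, and we recover \eqref{eq:AC}.
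\end{example}

To label the components, let $\Pi_\alpha$ be the following graded commutative monoid. Its generators are the irreducible labels at the vertices of $X_\alpha/Q_\alpha$. It has one relation $\tau\cdot b=\tau\cdot b'$ for each edge $[b,b']$ and each irreducible label $\tau$ on that edge.

\begin{corollary}\label{cor:components}
The components of $\Rep(\Gamma,PU(m))$ with class $\alpha$ correspond to the orbits of the finite group $\pi_0(\widehat\Gamma)$ on the elements of degree $m$ in $\Pi_\alpha$. If $\Gamma$ is virtually abelian, their number is a quasi-polynomial in $m$ for large $m$. If moreover $H_2(\Gamma,\bQ)=0$, the same holds for the total number of components.
\end{corollary}

\begin{proof}
We have $\Pi_\alpha=\pi_0(\cM_\bullet)$, so the first assertion follows from Lemma \ref{lem:simplicial} and Theorem A. Now let $A$ be a free abelian normal subgroup of finite index. By Example \ref{ex:abelian}, its irreducible $\alpha$--representations form at most one $\widehat A$--orbit $X$, so $(A,X)$ is a toral support for all $m$ at once. The number of components is then the Hilbert function of the ring of invariants $\bQ[\Pi_\alpha]^{\pi_0(\widehat\Gamma)}$. This graded algebra is finitely generated, so its Hilbert function is eventually a quasi-polynomial. If $H_2(\Gamma,\bQ)=0$, then $H^2(\Gamma,\bS^1)$ is finite.
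\end{proof}

\begin{example}
Let $\Gamma=\bZ^n\rtimes Q$, where $n\ge1$ and the finite group $Q$ acts freely on $\bZ^n\setminus\{0\}$. Take $A=\bZ^n$ and $X=\bT^n/R(D)$, where $D$ represents $\alpha|_A$. There are finitely many non-free orbits $b_1,\dots,b_r$. At every other point $b$, the only irreducible label is $\kappa(b)=\Ind_A^\Gamma x$ with $x\in b$. A label at $b_j$ is uniquely the sum of a multiple of $\kappa(b_j)$ and a label $\tau_j$ not containing $\kappa(b_j)$. Hence
$$\Rep_\alpha(\Gamma,m)\cong\coprod_{\sum\deg\tau_j+l|Q|\sigma(D)=m}SP^l(X/Q).$$
For the plane groups with rotations of order $2$, $3$, $4$ or $6$ we have $X/Q\cong\bS^2$. So every component of $\Rep(\Gamma,PU(m))$ is the quotient of some $\bC P^l$ by a subgroup of the finite group $\widehat\Gamma$.
\end{example}

\begin{example}
Let $\Gamma=\langle a,c\mid aca^{-1}=c^{-1}\rangle$ be the Klein bottle group, for which $H^2(\Gamma,\bS^1)=0$. With $A=\langle a^2,c\rangle$, the orbifold $X/Q$ is an annulus. An interior point carries one irreducible label, of degree two. At the boundary it splits into two characters, which are exchanged by going round the boundary circle. Thus $\Pi_0=\langle p,q\mid 2p=2q\rangle$. Twisting exchanges $p$ and $q$, so $\Rep(\Gamma,PU(m))$ has $\gcd(2,m)$ components. The component $2p$ of $SP^2(X/Q;\cR)$ is the annulus with two M\"obius bands attached to its boundary along their core circles.
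\end{example}

\begin{remark}
The simplicial model also determines the stable moduli space of a virtually abelian group. Take $A$ free abelian and $X$ a torus, and let $\kappa=\Ind_A^\Gamma x$ for a vertex $x$. The direct limit of $\coprod_m\Rep_\alpha(\Gamma,m)$ under addition of $\kappa$ is the realization of $\cM_\bullet$ with $\kappa$ inverted. Its components form a group, because every irreducible representation is a summand of some $\Ind_A^\Gamma y$, and the latter deforms to $\kappa$. By Quillen \cite{Qu}, a simplicial commutative monoid whose components form a group is weakly equivalent to its levelwise group completion. So the homotopy groups of the limit are the homology groups of $X/Q$ with coefficients in the Grothendieck groups of the $\cR(s)$. In particular they vanish above the rank of $A$; compare \cite{Ra}.
\end{remark}

\section{Polyhedra and Flat Bundles}

We now realize an arbitrary polyhedron by labelled configurations supported on a graph with two vertices. Let $P$ be a non-empty finite simplicial complex with vertices $1,\dots,d$, and let $\cN$ be the collection of non-empty sets of vertices that are not simplices. Radial projection identifies $P$ with its standard cubical model
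$$Y=\{x\in[0,1]^d:\ \max_i x_i=1,\ \text{ and }\min_{i\in I}x_i=0\text{ for all }I\in\cN\}.$$

Let $E=\{\pm1\}^{\cN\sqcup\{*\}}$, with coordinate characters $r_I$ for $I\in\cN$, and $r_*$. Let $E_i$ be the common kernel of $r_*$ and of the $r_I$ with $i\in I$. The permutation representation $\bC[E/E_i]$ contains the trivial character, and it contains $r_I$ if and only if $i\in I$.

Let $\Omega=\coprod_iE/E_i$, and let $\omega_i\in E/E_i$ be the trivial coset. Put
$$S=\{\pm1\}^\Omega,\qquad Q=S\rtimes E,\qquad \Gamma_P=\Lambda\rtimes Q,$$
where $Q$ acts on $\bR^\Omega$ by signed permutations of the basis $\{e_\omega\}$, and $\Lambda\subset\bZ^\Omega$ consists of the vectors whose coordinates all have the same parity.

For $y\in\bR^\Omega$ let $[y]\in\widehat\Lambda$ be the character $\lambda\mapsto e^{\pi\sqrt{-1}\langle y,\lambda\rangle}$. It is trivial exactly when $y$ has integer coordinates with even sum. Thus $v=[\pm e_\omega]$ is non-trivial, independent of $\omega$ and the sign, and fixed by $Q$. We regard it as a character of $\Gamma_P$ that is trivial on $Q$. Let
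$$\Theta=\{[ue_\omega]:u\in\bR,\ \omega\in\Omega\}\subset\widehat\Lambda.$$
Then $\Theta/Q$ consists of $d$ arcs $[ue_{\omega_i}]$, $0\le u\le1$, joining $1$ to $v$. For $0<u<1$ the stabilizer of $[ue_{\omega_i}]$ in $Q$ is $Q_i=\{\pm1\}^{\Omega\setminus\{\omega_i\}}\rtimes E_i$. Extending this character trivially over $Q_i$, define
$$W_i(u)=\Ind_{\Lambda\rtimes Q_i}^{\Gamma_P}[ue_{\omega_i}],\qquad 0\le u\le1.$$
For $0<u<1$ these are irreducible and pairwise inequivalent. At the ends
$$W_i(0)=\bC[E/E_i]\oplus U_i,\qquad W_i(1)=v\otimes W_i(0),$$
where $U_i$ is the signed permutation representation of $Q$ on the span of the $e_\omega$ with $\omega\in E/E_i$.

We identify characters of $S$ with subsets of $\Omega$ and call them \emph{weights}. The weights of $U_i$ are the singletons in $E/E_i$, each occurring once. So the $U_i$ are irreducible and pairwise inequivalent.

Fix $k\ge0$. For $x\in[0,1]^d$ consider the virtual representation
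\begin{equation}\label{eq:rho}
\rho_x=\sum_{i=1}^dW_i(x_i)-v-\sum_{I\in\cN}r_I+k\cdot1,
\end{equation}
and write its degree as $m_P+k$. The first sum contains $v$ exactly when some $x_i=1$. It contains $r_I$ exactly when $x_i=0$ for some $i\in I$. Therefore
\begin{equation}\label{eq:genuine}
\rho_x\text{ is a genuine representation if and only if }x\in Y.
\end{equation}

For $x\in Y$, all characters of $\Lambda$ in $\rho_x$ lie in $\Theta$, and all weights of $\rho_x$ have at most one element. Also $U_i$ occurs exactly once in $\rho_x|_Q$. The irreducible summand of $\rho_x$ containing it is $U_i$, $W_i(x_i)$ or $v\otimes U_i$, according as $x_i=0$, $0<x_i<1$ or $x_i=1$. In particular this summand determines $x_i$.

\begin{lemma}\label{lem:near}
Let $x\in Y$, and let $\tau_n$ be irreducible representations of $\Gamma_P$ converging to a subrepresentation $\tau$ of $\rho_x$. After passing to a subsequence, either $\tau_n\cong\tau$ for all $n$, or there is an $i$ such that $\tau\cong W_i(x_i)$ and $\tau_n\cong W_i(u_n)$ for all $n$, with $0<u_n<1$.
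\end{lemma}

\begin{proof}
As $Q$ is finite, we may assume that $\tau_n|_Q\cong\tau|_Q$. So all weights of $\tau_n$ have at most one element.

The characters of $\Lambda$ in $\tau_n$ accumulate only on $\Theta$. For large $n$, one of them is therefore of the form $[y]$, where all coordinates of $y$ except possibly one lie in $(-\frac12,\frac12)$. Let $J=\{\omega:y_\omega\notin\bZ\}$. If $s\in S$ fixes $[y]$, then
$$y-sy=\sum_{s_\omega=-1}2y_\omega e_\omega$$
has integer coordinates with even sum. The small coordinates of $y$ occurring in this sum must vanish. The remaining one, if it occurs, must then be an integer. So the stabilizer of $[y]$ in $S$ lies in $\{\pm1\}^{\Omega\setminus J}$.

Now $\tau_n|_S$ contains a non-zero representation induced from this stabilizer, so it has a weight containing $J$. Hence $|J|\le1$, and so $[y]\in\Theta$.

There are finitely many irreducible representations lying over $1$ or $v$. If these occur for infinitely many $n$, we obtain the first alternative. Otherwise, along a subsequence,
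$$\tau_n\cong\Ind_{\Lambda\rtimes Q_i}^{\Gamma_P}\bigl([u_ne_{\omega_i}]\otimes\psi\bigr),\qquad 0<u_n<1,\quad u_n\to u,$$
for a fixed $i$ and a fixed irreducible representation $\psi$ of $Q_i$.

If $\psi$ had a non-empty weight $w\subset\Omega\setminus\{\omega_i\}$, then $w\cup\{\omega_i\}$ would be a weight of $\tau_n$. So $\psi$ is a character of $E_i$. The group $E_i$ acts by $\psi$ on the $\{\omega_i\}$--weight line of $\tau_n$, and trivially on the $\{\omega_i\}$--weight line of $\rho_x$. Hence $\psi=1$, $\tau_n\cong W_i(u_n)$ and $\tau\cong W_i(u)$. Comparing the irreducible summands of $\tau$ and $\rho_x$ that contain $U_i$ gives $u=x_i$.
\end{proof}

\begin{proposition}\label{prop:realize}
For every $k\ge0$, the map $x\mapsto\rho_x$ is a homeomorphism from $Y\cong P$ onto a union of components of $\Rep(\Gamma_P,U(m_P+k))$.
\end{proposition}

\begin{proof}
The map is injective, and it is continuous because the trace of $\rho_x$ is continuous in $x$. So it is a homeomorphism onto a closed subset. To see that the image is open, it suffices to show that every sequence $\rho_n\to\rho_x$ has a subsequence in the image.

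By compactness we may assume that $\rho_n=\bigoplus_j\tau_{j,n}$, where $\tau_{j,n}$ is irreducible and converges to some $\tau_j$. Then $\bigoplus_j\tau_j\cong\rho_x$. Apply Lemma \ref{lem:near} for each $j$. Since $U_i$ occurs only once in $\rho_x|_Q$, each $i$ arises from at most one $j$. Thus $\rho_n$ is obtained from \eqref{eq:rho} by changing some of the coordinates $x_i$. The new point lies in $Y$ by \eqref{eq:genuine}.
\end{proof}

The next lemma allows us to change the source and the target. Its first part is a form of Weil's rigidity argument \cite{We}.

\begin{lemma}\label{lem:transfer}
{\rm(a)} Let $\Gamma'\to\Gamma$ be a surjection from a finitely generated group onto a finitely presented group, whose kernel $K$ satisfies $\Hom(K,\bR)=0$. Then $\Rep(\Gamma,U(m))$ is a union of components of $\Rep(\Gamma',U(m))$.

{\rm(b)} Let $Z$ be a union of components of $\Rep(\Gamma,U(m))$, each point of which contains the trivial representation more than $m/2$ times. Then $Z$ maps homeomorphically onto a union of components of $\Rep(\Gamma,PU(m))$.
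\end{lemma}

\begin{proof}
(a) The group $K$ is normally generated by a finite set $K_0$. The subspace in question is the zero set of the continuous function $\delta(\rho)=\max_{g\in K_0}\|\rho(g)-1\|$. If it is not open, there are $\rho_n$ with $0<\delta(\rho_n)\to0$. Each $g\in K$ is a product of conjugates of elements of $K_0^{\pm1}$, so the sequence $(\rho_n(g)-1)/\delta(\rho_n)$ is bounded. Along a diagonal subsequence it converges, for every $g\in K$, to a matrix $h(g)$. Then $h(gg')=h(g)+h(g')$ and $h\ne0$, contrary to the hypothesis.

(b) If $\rho$ and $\chi\rho$ both lie in $Z$, then $\rho$ contains each of $1$ and $\chi^{-1}$ more than $m/2$ times, so $\chi=1$. Thus $Z$ injects into $\Rep(\Gamma,U(m))/\widehat\Gamma$. Its image is compact and open, and Lemma \ref{lem:PU} completes the proof.
\end{proof}

\begin{thmB}
For every compact polyhedron $P$ there is a closed flat Riemannian manifold $M$ such that, for all sufficiently large $m$, some union of components of $\Rep(\pi_1(M),PU(m))$ is homeomorphic to $P$. These components all consist of flat structures on the same principal $PU(m)$--bundle.
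\end{thmB}

\begin{proof}
We remove the torsion from $\Gamma_P$. Let $\Delta$ be the fundamental group of the Hantzsche--Wendt manifold, the closed flat $3$--manifold with first homology $(\bZ/4\bZ)^2$ (see \cite{Wo}, Section 3.5). Let $\Delta$ act non-trivially on $\bZ$, and put $F=\bZ\rtimes\Delta$. This group is torsion free and virtually abelian. Reduction of the first coordinate gives a surjection $F\to\bZ/2\bZ$, whose kernel $F_0=2\bZ\rtimes\Delta$ has finite abelianization.

For each subgroup $C\subset Q$ of order two, choose coset representatives including $1$. Left multiplication then gives a homomorphism $Q\to C\wr\Sym(Q/C)$. The image of the generator $c$ of $C$ fixes the trivial coset and has coordinate $c$ there. Identify $C$ with $F/F_0$, and let $\Gamma'$ be the pullback of
$$\Gamma_P\longrightarrow\prod_CC\wr\Sym(Q/C)\longleftarrow\prod_CF\wr\Sym(Q/C).$$
It is finitely generated and virtually abelian. It maps onto $\Gamma_P$, and the kernel $K$ is a finite product of copies of $F_0$.

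Suppose that $\gamma\in\Gamma'$ has prime order. Since $K$ and $\Lambda$ are torsion free and $Q$ is a $2$--group, the image of $\gamma$ in $Q$ generates a subgroup $C$ of order two. The coordinate of $\gamma$ at the trivial coset of $C$ is then a non-trivial element of finite order in $F$, which is impossible. So $\Gamma'$ is torsion free. A finitely generated, torsion free, virtually abelian group is the fundamental group of a closed flat manifold $M$ (see \cite{AK}).

We have $\Hom(K,\bR)=0$. Proposition \ref{prop:realize} with $k>m_P$, followed by the two parts of Lemma \ref{lem:transfer}, gives the first assertion for all $m>2m_P$.

Each $W_i(u)$ is a continuous family, so by \eqref{eq:rho} the flat vector bundles defined by the $\rho_x$ all have the same class in $K^0(M)$. Stably isomorphic complex bundles of rank $m$ are isomorphic when $2m\ge\dim M$. This gives the second assertion.
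\end{proof}

To combine all the groups $\Gamma_P$ into one, we use a periodic version of the wreath product embedding of B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{thmC}
There is a solvable group $\Gamma$, generated by four involutions, such that every compact polyhedron is homeomorphic to a union of components of $\Rep(\Gamma,PU(m))$ for all sufficiently large $m$.
\end{thmC}

\begin{proof}
List the non-empty finite complexes as $P_1,P_2,\dots$, and let $G_n=\Gamma_{P_n}$. Each $G_n$ is finitely presented and has derived length at most three. The groups $S$ and $E$ are generated by involutions, and $\lambda\cdot(-1)$ is an involution for every $\lambda\in\Lambda$. So $G_n$ is generated by involutions $g_{n,1},\dots,g_{n,a_n}$.

We claim that the commutator subgroup $G_n'$ satisfies $\Hom(G_n',\bR)=0$. It contains $2\Lambda$, and hence the vectors $4e_\omega$, which generate a subgroup of finite index. Since $E_i\ne E$ for all $i$, each $\omega$ is moved by some element of $E$. The commutator of this element with the sign change at $\omega$ lies in $G_n'$ and inverts $4e_\omega$. The claim follows.

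Put $k_0=1$ and $k_n=2^{a_n+2}k_{n-1}$. The group $D_\infty$ of maps $z\mapsto\pm z+l$, $l\in\bZ$, acts on each $\bZ/k_n\bZ$, and so on $\prod_nG_n^{\bZ/k_n\bZ}$. Let $f=(f_n)$ be the element of this product with
$$f_n(2^jk_{n-1})=g_{n,j}\qquad(1\le j\le a_n)$$
and with all other values trivial. Let $L$ be the subgroup generated by the $D_\infty$--translates of $f$, and let $\Gamma_1=L\rtimes D_\infty$. This group is solvable and is generated by three involutions. Evaluation at any point of $\bZ/k_n\bZ$ maps $L$ onto $G_n$. We show that
\begin{equation}\label{eq:derived}
[L,L]=\bigoplus_n(G_n')^{\bZ/k_n\bZ}.
\end{equation}

Let $f'$ be the translate of $f$ by $z\mapsto\pm z+l$. If $k_{n-1}\nmid l$, then $f_n$ and $f_n'$ have disjoint supports. If $k_n\mid l$, then they are equal or have disjoint supports. At most one $n$ falls under neither case, so $[f,f']$ lies in the right hand side of \eqref{eq:derived}. That subgroup is normal in the product and $D_\infty$--invariant, so it contains $[L,L]$.

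Conversely, take the translation by $l=(2^i-2^j)k_{n-1}$, where $i\ne j$ and $1\le i,j\le a_n$. The non-zero differences $2^i-2^j$ are distinct modulo $2^{a_n+2}$. So $[f,f']$ is supported at a single point of $\bZ/k_n\bZ$, where its value is $[g_{n,i},g_{n,j}]$. Conjugating by $L$ and by $D_\infty$ gives the reverse inclusion.

Now fix $n$. Let $D_n\subset D_\infty$ be the stabilizer of $0\in\bZ/k_n\bZ$, and let $H=L\rtimes D_n$, a subgroup of finite index in $\Gamma_1$. Evaluation at this point defines a surjection $H\to G_n$, with kernel of the form $L_0\rtimes D_n$. By \eqref{eq:derived}, the group $L_0\cap[L,L]$ is a direct sum of groups $G_j'$. The quotient of $L_0$ by it embeds in $L/[L,L]$, which has exponent two, and $D_n$ is generated by involutions. So the kernel has no non-zero homomorphism to $\bR$. By Proposition \ref{prop:realize} and Lemma \ref{lem:transfer}(a), $P_n$ is a union of components of $\Rep(H,U(m_n))$, where $m_n=m_{P_n}$.

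Finally let $\Gamma=V\rtimes\Gamma_1$ be the restricted wreath product, with $V=\bigoplus_{\Gamma_1}\bZ/2\bZ$. It is solvable, generated by four involutions, and independent of $n$. The indicator function of $H$ defines a non-trivial character $\epsilon$ of $V$, whose stabilizer in $\Gamma_1$ is $H$. For $m=m_n[\Gamma_1:H]+k$, consider the map
\begin{align*}
\Rep(H,U(m_n))\times\Rep(\Gamma_1,U(k))&\longrightarrow\Rep(\Gamma,U(m)),\\
(\rho,\rho')&\longmapsto\Ind_{V\rtimes H}^\Gamma(\epsilon\otimes\rho)\oplus\rho'.
\end{align*}
It is a continuous bijection onto the set of classes having a certain fixed restriction to $V$; the inverse takes the eigenspaces of $V$ for $\epsilon$ and for the trivial character. Elements of $V$ have integer traces, so this set is a union of components. By Lemma \ref{lem:transfer}(a) applied to $\Gamma_1\to1$, the trivial representation is isolated in $\Rep(\Gamma_1,U(k))$. So $P_n\times\{k\cdot 1\}$ maps homeomorphically onto a union of components of $\Rep(\Gamma,U(m))$. Lemma \ref{lem:transfer}(b) applies as soon as $k>m_n[\Gamma_1:H]$.
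\end{proof}

\begin{corollary}\label{cor:all}
For a non-empty topological space $P$ the following are equivalent:
\begin{enumerate}
\item $P$ is homeomorphic to a compact connected polyhedron;
\item $P$ is homeomorphic to a component of some $\Rep(\Gamma,PU(m))$ with $\Gamma$ finitely generated;
\item the same holds with $\Gamma$ the fundamental group of a closed flat manifold;
\item the same holds with $\Gamma$ the group of Theorem C.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems B and C, (1) implies (3) and (4), each of which implies (2). Invariant polynomials embed $\Rep(\Gamma,PU(m))$ in Euclidean space as a compact semialgebraic set, and such sets can be triangulated (see \cite{BCR}, Section 9.2). So (2) implies (1).
\end{proof}

\end{document}
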